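# A short proof of the Kuznetsova–Song kernel bound, with the optimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuznetsova and Song proved that, on a symmetric space of noncompact type, the kernel of a function $F$ of the Laplacian is $O(e^{-\rho})$ under a decay condition on $F$ alone. Their proof tracks constants through Harish-Chandra's asymptotic theory of spherical functions and then inducts over Levi subgroups. We replace both steps by one integration-by-parts estimate in horospherical coordinates and the Cauchy–Schwarz inequality. The argument is the same in every rank. It also lowers the exponent in the decay condition to the optimal value, the dimension minus the rank.

## 1. Introduction

Let $G=KAN$ be a connected noncompact semisimple Lie group with finite centre, and let $\mathfrak a$ be the Lie algebra of $A$. Put $n=\dim G/K$ and $l=\dim\mathfrak a$, and let $d$ be the number of indivisible positive roots. As usual $\rho=\frac12\sum_{\alpha>0}m_\alpha\alpha$, and $H(x)\in\mathfrak a$ is defined by $x\in Ke^{H(x)}N$. Constants $C$ depend only on $G$.

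Let $\Delta$ be the Laplace–Beltrami operator of $G/K$, and let $P=-\Delta-|\rho|^2$. The convolution kernel of $F(P)$ is

$$
k_F(x)=\int_{\mathfrak a^*}F(|\lambda|^2)\,\varphi_\lambda(x)\,d\mu(\lambda),
$$

where $\varphi_\lambda$ is the spherical function and $d\mu=c_0|\mathbf c(\lambda)|^{-2}d\lambda$ is the Plancherel measure. For a Borel function $F$ on $[0,\infty)$, write

$$
I_\gamma(F)=\int_{\mathfrak a^*}|F(|\lambda|^2)|\,(1+|\lambda|)^{\gamma}\,d\lambda .
$$

### Previous results

Harish-Chandra's estimate $|\varphi_\lambda(e^Z)|\le C(1+|Z|)^de^{-\rho(Z)}$, for $Z$ in the closed positive chamber, bounds $k_F$ by $e^{-\rho}$ times a polynomial; see [GV, §4.6]. The main theorem of Kuznetsova and Song [KS, Theorem 4.3 and Corollary 4.5] removes the polynomial. It says that if $I_{6d+n-l+1}(F)<\infty$, then

$$
\sup_{x\in G}\ e^{\rho(H(x))}|k_F(x)|\le C\,I_{6d+n-l+1}(F), \tag{1}
$$

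$$
\limsup_{x\to\infty}\ e^{\rho(H(x))}|k_F(x)|\le C\,I_{n-l}(F). \tag{2}
$$

Their introduction states (1) with the larger exponent $7(n-l)+1$. The function $e^{\rho(H(x))}k_F(x)$ is the kernel of $F(L)$, where $L$ is the distinguished Laplacian on $AN$. So (1) says that this kernel is bounded.

The proof in [KS] has three parts:

1. It quotes the asymptotics of $\varphi_\lambda$ along the walls of the chamber [GV, Theorem 5.9.3].
2. It reworks the proof of that theorem, through Chapter 5 of [GV], to make the dependence on $\lambda$ explicit.
3. It inducts over reductive Levi subgroups, starting from the Harish-Chandra series.

More recently, Brumley, Marshall, Matz and Peterson [BMMP, Theorem 2.4] proved a finer bound for individual spherical functions. For real $\lambda$ and $Z$ in the closed positive chamber, it reads

$$
|\varphi_\lambda(e^Z)|\le C(1+|\lambda|)^a e^{-\rho(Z)}\sum_{w\in W}\prod_{\alpha}\min\big(1+|\alpha(Z)|,\ 1+|\langle w\lambda,\alpha\rangle|^{-1}\big)
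$$

for some $a>0$. Here $W$ is the Weyl group and $\alpha$ runs over the indivisible positive roots. This gives a version of (1) with the unspecified exponent $a+n-l$, but it moves the whole difficulty into the bound for $\varphi_\lambda$. I know of no proof of (1) and (2) as stated other than the one in [KS].

### What is new

**Theorem.** *Let $F$ be a Borel function on $[0,\infty)$ with $I_{n-l}(F)<\infty$. Then for every $x\in G$,*

$$
|k_F(x)|\le\int_{\mathfrak a^*}|F(|\lambda|^2)|\,|\varphi_\lambda(x)|\,d\mu(\lambda)\le C\,I_{n-l}(F)\,e^{-\rho(H(x))}.
$$

*In particular $\|k_{F(L)}\|_\infty\le C\,I_{n-l}(F)$. The exponent $n-l$ cannot be lowered.*

This contains both (1) and (2), under a weaker hypothesis. The main point is the proof, which occupies Sections 3 and 4. It uses no expansion or decay estimate for spherical functions, no induction, and no separate treatment of the walls. The only pointwise bound on $\varphi_\lambda$ that it quotes is $|\varphi_\lambda|\le1$.

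In horospherical coordinates, $P$ is the Euclidean Laplacian on $\mathfrak a$ plus an operator-valued potential that increases in the directions of the positive chamber. Such a potential is repulsive, so an approximate eigenfunction cannot concentrate above a unit ball of $\mathfrak a$. A reproducing kernel turns this into a pointwise bound. The factor $e^{-\rho}$ comes from the square root of the volume density.

The tools are classical. The multiplier in Section 3 is a smoothed form of Morawetz's [M], with a constant vector added. See [PV] for such multipliers in the Helmholtz equation, and [L] for repulsive potentials. Related smoothing estimates in rank one are in [K, LLOS]. The reproducing kernel in Section 4 is the usual one from spectral cluster estimates [S, Chapter 5].

## 2. Standard facts

We use four textbook facts. Norms without a subscript are $L^2$ norms. Functions on $G/K$ are regarded as right $K$-invariant functions on $G$, and $o=eK$.

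**(A) Horospherical coordinates.** Parametrize $G/K$ by $(\eta,Z)\mapsto\eta e^Zo$, with $\eta\in N$ and $Z\in\mathfrak a$. Write $\nabla$ and $\Delta_{\mathfrak a}$ for the Euclidean gradient and Laplacian in $Z$.

Choose a basis $Y_1,\dots,Y_{n-l}$ of the Lie algebra of $N$ that is orthonormal for the metric at $o$, with $Y_j$ in the root space of a positive root $\alpha_j$. View the $Y_j$ as left-invariant vector fields on $N$. Since $e^Z\exp(tY_j)=\exp(te^{\alpha_j(Z)}Y_j)e^Z$, the fields

$$
V_j=e^{\alpha_j(Z)}Y_j
$$

and the Euclidean coordinate fields on $\mathfrak a$ form an orthonormal frame. Hence $|Z|\le\operatorname{dist}(o,\eta e^Zo)$, the volume element is $e^{-2\rho(Z)}d\eta\,dZ$, and $\Delta=\Delta_{\mathfrak a}-2\rho\cdot\nabla+\sum_jV_j^2$.

It follows that the map

$$
u\longmapsto\tilde u,\qquad \tilde u(\eta,Z)=e^{-\rho(Z)}u(\eta e^Z),
$$

is unitary from $L^2(G/K)$ onto $L^2(N\times\mathfrak a,\,d\eta\,dZ)$, and that it transforms $P$ into

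$$
\tilde P=-\Delta_{\mathfrak a}-\sum_jV_j^2 . \tag{3}
$$

Each $V_j$ is skew-symmetric for $d\eta\,dZ$, because $N$ is unimodular. Since $G/K$ is complete, $C_c^\infty(G/K)$ is a core for $P$ [C]. In the coordinates $y=k\eta e^Z$, Haar measure on $G$ is $dy=dk\,d\eta\,dZ$, with $\int_Kdk=1$ [H, Chapter I, §5].

**(B) The Plancherel theorem** [H, Chapter IV]. For $\lambda\in\mathfrak a^*$, the function $\varphi_\lambda(x)$ is continuous in $(\lambda,x)$, $W$-invariant in $\lambda$ and $K$-bi-invariant in $x$. It satisfies $|\varphi_\lambda(x)|\le\varphi_\lambda(e)=1$ and $\varphi_\lambda(x^{-1})=\overline{\varphi_\lambda(x)}$.

For bounded $W$-invariant $m\in L^1(\mu)$, put $m^\vee=\int m(\lambda)\varphi_\lambda\,d\mu(\lambda)$. Then, for bounded Borel $F$,

$$
\|m^\vee\|=\|m\|_{L^2(\mu)},\qquad m_1^\vee*m_2^\vee=(m_1m_2)^\vee,\qquad F(P)\,m^\vee=\big(F(|\cdot|^2)\,m\big)^\vee .
$$

**(C) The Plancherel density.** By the Gindikin–Karpelevich formula [H, Chapter IV, §6] and Stirling's formula, $|\mathbf c|^{-2}$ is continuous on $\mathfrak a^*$ and

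$$
|\mathbf c(\lambda)|^{-2}\asymp\prod_\alpha\Big(\frac{|\langle\alpha,\lambda\rangle|}{1+|\langle\alpha,\lambda\rangle|}\Big)^2\big(1+|\langle\alpha,\lambda\rangle|\big)^{m_\alpha+m_{2\alpha}} .
$$

The product is over the $d$ indivisible positive roots. Since $\sum_\alpha(m_\alpha+m_{2\alpha})=n-l$ and $2d\ge l$,

$$
|\mathbf c(\lambda)|^{-2}\le C\Big(\frac{|\lambda|}{1+|\lambda|}\Big)^{l}(1+|\lambda|)^{n-l}. \tag{4}
$$

**(D) Finite propagation speed** [C, CGT]. Let $g$ be an even Schwartz function on $\mathbb R$ whose Fourier transform is supported in $[-1,1]$. Then $g(|\cdot|)^\vee$ is supported in

$$
B=\{y\in G:\operatorname{dist}(o,yo)\le1\}=B^{-1}.
$$

Indeed, it is the kernel of $g(\sqrt P)=\frac1{2\pi}\int_{-1}^1\hat g(t)\cos(t\sqrt P)\,dt$, and waves travel with speed at most one.

## 3. Approximate eigenfunctions do not concentrate

**Lemma.** *Let $0<\varepsilon\le r$, and let $u\in L^2(G/K)$ lie in the spectral subspace of $\sqrt P$ for the interval $[r,r+\varepsilon]$. Then for every $Z_0\in\mathfrak a$,*

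$$
\int_{|Z-Z_0|\le1}\int_N|\tilde u(\eta,Z)|^2\,d\eta\,dZ\le C\varepsilon\Big(1+\frac1r\Big)\|u\|^2 .
$$

**Proof.** *The multiplier.* Fix $\xi\in\mathfrak a$ so deep in the positive chamber that $\alpha_j(\xi)\ge1+|\alpha_j|$ for all $j$. Put $R=1+1/r$, $z=Z-Z_0$ and $s=(R^2+|z|^2)^{1/2}$. Define a vector field $b$ and functions $p,q$ on $\mathfrak a$ by

$$
b=\frac zs-\xi,\qquad p=\frac{l-1}{s},\qquad q=\frac{R^2}{s^3}.
$$

Write $Db$ for the Jacobian matrix of $b$. Differentiating, and using $R\ge1$ and $rR\ge1$, we get

$$
\begin{aligned}
Db&=s^{-1}I-s^{-3}zz^{T}\ \ge\ qI,\\
\operatorname{div}b&=p+q,\\
-\alpha_j(b)&\ge1\ge q,\\
\Delta_{\mathfrak a}p&=(l-1)\big(3|z|^2s^{-5}-ls^{-3}\big)\le(l-1)(3-l)s^{-3}\le s^{-3}\le r^2q .
\end{aligned}
\tag{5}
$$

*Integration by parts.* Let $v\in C_c^\infty(N\times\mathfrak a)$ be real, and put

$$
f=(\tilde P-r^2)v,\qquad E=|\nabla v|^2+\sum_j(V_jv)^2 .
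$$

By (3), for any test function $w$,

$$
\int fw=\int\Big(\nabla v\cdot\nabla w+\sum_jV_jv\,V_jw-r^2vw\Big),
$$

where the integrals are over $N\times\mathfrak a$. Take first $w=2b\cdot\nabla v$, noting that $V_j(b\cdot\nabla v)=b\cdot\nabla V_jv-\alpha_j(b)V_jv$. Then take $w=pv$. This gives

$$
\begin{aligned}
\int 2f\,b\cdot\nabla v&=\int\Big(2\langle Db\,\nabla v,\nabla v\rangle-2\sum_j\alpha_j(b)(V_jv)^2+b\cdot\nabla(E-r^2v^2)\Big),\\
\int f\,pv&=\int\Big(p\,(E-r^2v^2)+\tfrac12\nabla p\cdot\nabla(v^2)\Big).
\end{aligned}
$$

Integrate the last term of each line by parts, add the two lines, and apply (5):

$$
\int f\,(2b\cdot\nabla v+pv)\ \ge\ \int\Big(2qE-q(E-r^2v^2)-\tfrac12r^2qv^2\Big)\ \ge\ \frac{r^2}2\int qv^2 .
$$

*Conclusion.* We have $|b|\le1+|\xi|$, $0\le p\le(l-1)r$ and $\|\nabla v\|^2\le\langle\tilde Pv,v\rangle$. Where $|z|\le1$ we also have $q\ge1/(3R)$. So the Cauchy–Schwarz inequality gives

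$$
\int_{|Z-Z_0|\le1}\int_N|v|^2\le\frac{CR}{r^2}\,\|(\tilde P-r^2)v\|\,\Big(\langle\tilde Pv,v\rangle^{1/2}+r\|v\|\Big). \tag{6}
$$

This extends to complex $v$ by taking real and imaginary parts. It then extends to the whole domain of $\tilde P$, because $C_c^\infty$ is a core.

For $v=\tilde u$, the spectral theorem gives $\|(\tilde P-r^2)v\|\le3r\varepsilon\|u\|$ and $\langle\tilde Pv,v\rangle^{1/2}\le2r\|u\|$. Substituting these in (6) proves the lemma. ∎

## 4. Proof of the theorem

Fix $x\in G$, $r>0$ and $0<\varepsilon\le\min(1,r)$. Put

$$
\Omega=\{\lambda\in\mathfrak a^*:r\le|\lambda|\le r+\varepsilon\},\qquad M=\int_\Omega|\varphi_\lambda(x)|^2\,d\mu(\lambda),
$$

$$
u(y)=\int_\Omega\varphi_\lambda(x)\,\varphi_\lambda(y)\,d\mu(\lambda).
$$

By (B), the function $u$ is $K$-bi-invariant, satisfies the hypothesis of the lemma, and has $\|u\|^2=M$.

**Step 1: a reproducing kernel.** Fix an even Schwartz function $\chi\ge0$ with $\chi\ge1$ on $[-1,1]$ and with Fourier transform supported in $[-1,1]$. For example, take a large multiple of $\hat\beta^2$, where $\beta\ge0$ is a nonzero even smooth function supported in $[-\frac12,\frac12]$. Let

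$$
m(\lambda)=\chi(|\lambda|-r)+\chi(|\lambda|+r),\qquad h=m^\vee .
$$

By (D), $h$ is supported in $B$. By (B) and (4),

$$
\|h\|^2\le C\int_{\mathbb R}\chi(t-r)^2(1+|t|)^{n-1}\,dt\le C(1+r)^{n-1}.
$$

Since $m\ge1$ on $\Omega$, (B) also gives

$$
M\le\int_\Omega m(\lambda)\,|\varphi_\lambda(x)|^2\,d\mu(\lambda)=(h*u)(x^{-1})=\int_Bh(y^{-1})\,u(yx^{-1})\,dy .
$$

By Cauchy–Schwarz,

$$
M^2\le C(1+r)^{n-1}\int_B|u(yx^{-1})|^2\,dy . \tag{7}
$$

**Step 2: applying the lemma.** Write $x^{-1}=\eta_0e^{Z_0}k_0$, so that $Z_0=-H(x)$. Write $y=k\eta e^Z$. By (A), $dy=dk\,d\eta\,dZ$, and $y\in B$ forces $|Z|\le1$.

Because $u$ is bi-invariant, $u(yx^{-1})=u(\eta'e^{Z+Z_0})$, where $\eta'=\eta\,(e^Z\eta_0e^{-Z})$. For fixed $Z$ we have $d\eta'=d\eta$. Hence

$$
\begin{aligned}
\int_B|u(yx^{-1})|^2\,dy
&\le\int_{|Z|\le1}\int_N|u(\eta e^{Z+Z_0})|^2\,d\eta\,dZ\\
&=\int_{|Z-Z_0|\le1}\int_Ne^{2\rho(Z)}\,|\tilde u(\eta,Z)|^2\,d\eta\,dZ\\
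&\le C\,e^{2\rho(Z_0)}\,\varepsilon\Big(1+\frac1r\Big)M,
\end{aligned}
$$

where the last step is the lemma. Insert this in (7). Since $M$ is finite, we obtain

$$
M\le C\,\varepsilon\,r^{-1}(1+r)^{n}\,e^{-2\rho(H(x))}. \tag{8}
$$

**Step 3: integrating in $r$.** By (4), $\mu(\Omega)\le C\varepsilon\,r^{2l-1}(1+r)^{n-2l}$. Together with (8), this gives

$$
\int_\Omega|\varphi_\lambda(x)|\,d\mu(\lambda)\le\big(M\,\mu(\Omega)\big)^{1/2}\le C\,\varepsilon\,r^{l-1}(1+r)^{n-l}\,e^{-\rho(H(x))}.
$$

Divide by $\varepsilon$ and let $\varepsilon\to0$. The function $|\varphi_\lambda(x)|\,|\mathbf c(\lambda)|^{-2}$ is continuous in $\lambda$, so

$$
\int_{|\lambda|=r}|\varphi_\lambda(x)|\,|\mathbf c(\lambda)|^{-2}\,d\sigma(\lambda)\le C\,r^{l-1}(1+r)^{n-l}\,e^{-\rho(H(x))},
$$

where $\sigma$ is surface measure (counting measure if $l=1$). Multiply by $|F(r^2)|$ and integrate over $r>0$. By polar coordinates, the result is

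$$
\int_{\mathfrak a^*}|F(|\lambda|^2)|\,|\varphi_\lambda(x)|\,d\mu(\lambda)\le C\,I_{n-l}(F)\,e^{-\rho(H(x))},
$$

which is the stated bound.

**Optimality.** Let $T\ge1$, and let $F$ be the indicator function of $[T^2,4T^2]$. Applying (C) on a closed cone of regular directions gives

$$
k_F(e)=\mu\{T\le|\lambda|\le2T\}\ge C^{-1}T^n .
$$

On the other hand, $I_\gamma(F)=O(T^{l+\gamma})$ as $T\to\infty$. So the bound with $I_\gamma$ in place of $I_{n-l}$ forces $\gamma\ge n-l$. ∎
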